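\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm,cite,hyperref}

\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\M{\mathcal{M}}
\def\cH{\mathcal{H}}

\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Span}{\operatorname{span}}

\newtheorem{thm}{Theorem}[section]

\title[]{Orthogonal projection, ball condition, and frequency truncation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short real-variable proof of the $L^p$ estimates of orthogonal projections due to Li and Liu. It reaches their exact exponent and treats general and product-like measures at once. Analytic interpolation is replaced by a frequency truncation of each projected measure. Apart from the Fourier formula for the energy, nothing deeper than Plancherel's theorem is quoted.
\end{abstract}

\maketitle

\section{Introduction}

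Let $1\leq n<d$, and for $V$ in the Grassmannian $G(d,n)$ let $\pi_V:\R^d\to V$ be the orthogonal projection. By the theorem of Marstrand \cite{Mar54} and Mattila \cite{Mat75}, a Borel set of dimension larger than $n$ has a projection of positive measure in almost every $V$. The Fourier approach to this fact, which goes back to Kaufman \cite{Kau68}, rests on two identities. Let $\M(\R^d)$ be the class of compactly supported finite positive Borel measures, and let $\mu\in\M(\R^d)$. First,
\begin{equation}\label{slice}
\widehat{\pi_V\mu}(\xi)=\hat\mu(\xi),\quad\forall\,\xi\in V,
\end{equation}
because $\xi\cdot\pi_Vx=\xi\cdot x$. Second, for $0<s<d$ the energy satisfies
\begin{equation}\label{energy}
I_s(\mu):=\iint|x-y|^{-s}\,d\mu(x)\,d\mu(y)=c_{d,s}\int|\hat\mu(\xi)|^2\,|\xi|^{s-d}\,d\xi,
\end{equation}
see \cite[Theorem 3.10]{Mat15}. Together they give $\pi_V\mu\in L^2$ for almost every $V$ when $I_n(\mu)<\infty$.

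Higher integrability holds when $\mu$ is a Frostman measure of exponent $s>n$, meaning $\mu(B(x,r))\leq cr^s$ for all balls. Peres and Schlag \cite{PS00} obtained it from Sobolev embedding, and Orponen \cite{Orp25} showed that their planar exponent is optimal. Using complex interpolation, Dabrowski, Orponen and Villa \cite{DOV22} proved that $\|\pi_V\mu\|_{L^p}^p$ is integrable against the Haar measure when $2\leq p<2+\frac{s-n}{d-s}$. Liu \cite{Liu24} reproved this, again by analytic interpolation, with a bound involving the amplitude
$$A_\alpha(\mu):=\sup_x\int|x-y|^{-\alpha}\,d\mu(y).$$
The only property of the amplitude that we shall use is the obvious one,
\begin{equation}\label{amplitude}
\mu(B(x,r))\leq A_\alpha(\mu)\,r^\alpha.
\end{equation}

\subsection{The $L^p$ estimates of Li and Liu}
Equip $G(d,n)$ with the metric $\|\pi_V-\pi_{V'}\|$. Throughout, $\nu$ is a Frostman measure of exponent $\sigma$ on $G(d,n)$, and
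$$s_0:=n(d-n+1)-\sigma.$$
Our goal is the following result, Theorem 1.1 in \cite{LL24}. It is the basis of the applications to incidences, dual Furstenberg sets and discretized sum-product in that paper.

\begin{thm}[Li--Liu]\label{thm-Lp}
Let $\mu\in\M(\R^d)$ be supported in $B(0,L)$, and let $s>s_0$.
\begin{enumerate}
\item If $0<\alpha<d$ and $p=2+\frac{s-s_0}{d-\alpha}$, then
$$\int\|\pi_V\mu\|_{L^p(V)}^p\,d\nu(V)\lesssim I_s(\mu)\cdot A_\alpha(\mu)^{p-2}.$$
\item Assume that $\mu$ has the Fubini property
$$d\mu(x_1,x_2)=d\mu_1^{x_2}(x_1)\,d\mu_2(x_2),\quad \mu_1^{x_2}\in\M(\R^n),\ \mu_2\in\M(\R^{d-n}),$$
and that $\Span\{V,\{0\}\times\R^{d-n}\}=\R^d$ for all $V\in\supp\nu$. If $0<\alpha<n$ and $p=2+\frac{s-s_0}{n-\alpha}$, then
$$\int\|\pi_V\mu\|_{L^p(V)}^p\,d\nu(V)\lesssim I_s(\mu)\cdot\sup_{x_2\in\supp\mu_2}A_\alpha(\mu_1^{x_2})^{p-2}.$$
\end{enumerate}
\end{thm}

In \cite{LL24} the left side is written, equivalently, as an integral over the affine planes $V^\perp+u$. The constants depend on $d,n,s,\alpha,\sigma,\nu$, on $L$, and in (2) on the mass of $\mu_2$. The last two dependences are also present in \cite{LL24}, through a cutoff function and a factor $\|\mu_2\|_{L^1}$. Neither can be dropped from the theorem: dilate $\mu$ in (1), and pass to the pair $\epsilon\mu_1^{x_2}$, $\epsilon^{-1}\mu_2$ in (2).

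\subsection{Reduction to a single projection}
Our observation is that the passage from $L^2$ to $L^p$ can be made for one $V$ at a time, and that the amplitude is needed only to give $\pi_V\mu$ a crude ball condition. The inequality for a single measure reads as follows.

\begin{thm}\label{thm-single}
Let $\beta,M>0$ and $p>2$. If $m\in\M(\R^n)$ satisfies
\begin{equation}\label{ball}
m(B(u,r))\leq Mr^{n-\beta},\quad\forall\,u\in\R^n,\ 0<r\leq1,
\end{equation}
then
$$\|m\|_{L^p}^p\lesssim_{n,p}M^{p-2}\int|\hat m(\xi)|^2\,(1+|\xi|)^{\beta(p-2)}\,d\xi.$$
\end{thm}

The $p$-th power on the left is bounded by a quantity quadratic in $\hat m$. So the integration in $V$ is an $L^2$ problem, and its solution is classical.

\begin{thm}\label{thm-average}
If $\mu\in\M(\R^d)$ is supported in $B(0,L)$ and $s>s_0$, then
$$\int\!\!\int_V|\hat\mu(\xi)|^2\,(1+|\xi|)^{s-s_0}\,d\cH^n(\xi)\,d\nu(V)\lesssim I_s(\mu).$$
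\end{thm}

We prove both inequalities in full, but neither is new. Theorem \ref{thm-single} is a form of the refined Sobolev inequality of G\'erard, Meyer and Oru \cite{GMO97}; a version with Morrey norms is in \cite{PP14}. Truncating at a frequency that depends on the height of the function is the idea of Chemin and Xu \cite{CX97} (see also \cite[Section 1.3]{BCD11}), and we arrange it as in Rumin's method \cite{Rum10,Fra14}. Theorem \ref{thm-average} is essentially due to Falconer \cite{Fal82} and Peres--Schlag \cite{PS00} (see also \cite[Section 5.3]{Mat15}). Our proof of it is the usual one, shortened by the standard device of dividing by a band-limited function. What we contribute is that these two elementary arguments already yield all of Theorem \ref{thm-Lp}.

\subsection{Comparison with earlier proofs}
Li and Liu mollify $\mu$, continue its Riesz potentials analytically, pair them with an analytic family of test functions, control the Gamma factors, and apply the three-lines lemma. On one side of the strip they quote Falconer's estimate, extended to complex densities, and a localization estimate from \cite{Liu24}. Part (2) requires a second analytic family. Here Theorem \ref{thm-average} takes the place of the quoted estimate of Falconer, and the rest of this machinery is replaced by the half page of Section \ref{sec-single}. The two parts differ only in how \eqref{ball} is checked. Since we use only \eqref{amplitude}, each amplitude in Theorem \ref{thm-Lp} may also be replaced by the smaller Frostman constant $\sup_{x,r}r^{-\alpha}\mu(B(x,r))$ of the same measure.

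For the Haar measure, Hong, Liang and Shen \cite[Section 4]{HLS26} and Yi \cite{Yi26} estimate projections of Littlewood--Paley pieces, using $L^2$ and $L^\infty$ bounds of the same kind as ours, and sum them thanks to a power decay. At the exponent of Theorem \ref{thm-Lp} no such decay is left. If $a_j$ is the energy of the $j$-th piece, the triangle inequality leads to $\sum a_j^{1/p}$, while $I_s(\mu)$ controls only $\sum a_j$. The truncation below involves no sum over scales and reaches this exponent directly.

\subsection*{Organization.}
Sections \ref{sec-single} and \ref{sec-average} contain the proofs of Theorems \ref{thm-single} and \ref{thm-average}. Section \ref{sec-Lp} combines them into Theorem \ref{thm-Lp}.

\subsection*{Notation.}
$X\lesssim Y$ stands for $X\leq CY$, with $C$ depending at most on the data listed after Theorem \ref{thm-Lp}, or on the subscripts if there are any. Balls are closed, $a_+:=\max\{a,0\}$, and $\cH^n$ is Lebesgue measure on $V$. We identify an absolutely continuous measure with its density; any other measure has infinite $L^p$ norm. For the density of $\pi_V\mu$ at $u$ we take the lower limit of the averages over $B(u,1/j)\cap V$, which is Borel in $(V,u)$.

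\section{From ball condition to $L^p$ estimates}\label{sec-single}
We begin with Theorem \ref{thm-single}. We may assume the right side is finite, so by Plancherel $m$ has a density $f\geq0$ in $L^2$. Fix a Schwartz function $\phi$ on $\R^n$ with $0\leq\hat\phi\leq1$ and $\hat\phi=1$ on $B(0,1)$, and let $\phi_R:=R^n\phi(R\,\cdot)$.

Let $R\geq1$. By \eqref{ball}, each of the cubes $u+R^{-1}(k+[0,1)^n)$, $k\in\Z^n$, has mass $\lesssim_n MR^{\beta-n}$. Hence
$$|f*\phi_R(u)|\lesssim_n\sum_{k\in\Z^n}R^n(1+|k|)^{-n-1}\cdot MR^{\beta-n},$$
that is, $|f*\phi_R|\leq KR^\beta$ with $K:=C_nM$. It follows that
$$(f-KR^\beta)_+\leq|f-f*\phi_R|.$$
The multiplier $1-\hat\phi(\xi/R)$ lies in $[0,1]$ and vanishes for $|\xi|\leq R$, so Plancherel gives
\begin{equation}\label{truncation}
\int(f-KR^\beta)_+^2\,du\leq\int_{1+|\xi|>R}|\hat f(\xi)|^2\,d\xi.
\end{equation}
This holds for $0<R<1$ as well, since the right side is then $\|f\|_{L^2}^2$.

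By scaling, $a^p=c_p\int_0^\infty(a-t)_+^2\,t^{p-3}\,dt$ for all $a\geq0$, where $0<c_p<\infty$ because $p>2$. Applying \eqref{truncation} with $KR^\beta=t$ and changing the order of integration, we get
\begin{align*}
\int f^p\,du&=c_p\int_0^\infty\!\!\int(f-t)_+^2\,du\ t^{p-3}\,dt\\
&\leq c_p\int|\hat f(\xi)|^2\int_0^{K(1+|\xi|)^\beta}t^{p-3}\,dt\,d\xi\\
&=\frac{c_p\,K^{p-2}}{p-2}\int|\hat f(\xi)|^2\,(1+|\xi|)^{\beta(p-2)}\,d\xi,
\end{align*}
which is Theorem \ref{thm-single}.

\section{From energy to $L^2$ averages}\label{sec-average}
Next comes Theorem \ref{thm-average}. We may assume $\mu,\nu\neq0$ and $I_s(\mu)<\infty$. Then $0<s<d$, so \eqref{energy} is available. Indeed, $\sigma\leq\dim G(d,n)=n(d-n)$ gives $s_0\geq n$, and no nonzero measure on $\R^d$ has finite energy of order $s\geq d$.

We first show that few subspaces pass near a given point:
\begin{equation}\label{few}
\nu\{V:\dist(\eta,V)\leq1\}\lesssim(1+|\eta|)^{s_0-d},\quad\forall\,\eta\in\R^d.
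\end{equation}
This is trivial for $|\eta|\leq2$. Otherwise let $\delta:=1/|\eta|$ and suppose $\dist(\eta,V)\leq1$. Then $V$ is the orthogonal sum of $V\cap\eta^\perp$ and the line $\R\pi_V\eta$. Replacing this line by $\R\eta$ gives a subspace $V'\ni\eta$ with
$$\|\pi_V-\pi_{V'}\|=\sin\angle(\eta,\pi_V\eta)\leq\delta.$$
The $n$-dimensional subspaces containing $\eta$ form an isometric copy of $G(d-1,n-1)$, a compact manifold of dimension $(n-1)(d-n)$. So the set in \eqref{few} is covered by $\lesssim\delta^{-(n-1)(d-n)}$ balls of radius $2\delta$, and its measure is $\lesssim\delta^{\sigma-(n-1)(d-n)}=\delta^{d-s_0}$. This proves \eqref{few}.

Now fix a real Schwartz function $\psi$ on $\R^d$ with $\supp\hat\psi\subset B(0,1)$ and $\psi\geq1$ on $B(0,L)$. To find one, start from a real $\psi_0$ with the first property and $\psi_0(0)=2$, and take $\psi_0(\epsilon\,\cdot)$ with $\epsilon$ small. Let $d\mu':=\psi^{-1}d\mu$, so that $0\leq\mu'\leq\mu$ and $\hat\mu=\hat\psi*\widehat{\mu'}$. By Cauchy--Schwarz,
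$$|\hat\mu(\xi)|^2\,(1+|\xi|)^{s-s_0}\lesssim\int_{|\eta-\xi|\leq1}|\widehat{\mu'}(\eta)|^2\,(1+|\eta|)^{s-s_0}\,d\eta.$$
Integrate this in $\xi\in V$ and in $V$. For fixed $\eta$, the measure $\cH^n(V\cap B(\eta,1))$ is $\lesssim1$, and it is zero unless $\dist(\eta,V)\leq1$. Therefore \eqref{few} yields
\begin{equation}\label{averaged}
\int\!\!\int_V|\hat\mu(\xi)|^2\,(1+|\xi|)^{s-s_0}\,d\cH^n(\xi)\,d\nu(V)\lesssim\int|\widehat{\mu'}(\eta)|^2\,(1+|\eta|)^{s-d}\,d\eta.
\end{equation}
Since $s<d$, the right side is $\lesssim I_s(\mu')$ by \eqref{energy}. Finally $I_s(\mu')\leq I_s(\mu)$ because $\mu'\leq\mu$, and Theorem \ref{thm-average} follows.

\section{From a single projection to all projections}\label{sec-Lp}
We can now deduce Theorem \ref{thm-Lp}, where we may assume that $\mu\neq0$ and that the right side is finite. Suppose $\pi_V\mu$ satisfies \eqref{ball} on $V\cong\R^n$, with the same $\beta$ and $M$ for all $V\in\supp\nu$. With $p=2+\frac{s-s_0}{\beta}$, Theorem \ref{thm-single}, the identity \eqref{slice} and Theorem \ref{thm-average} give
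\begin{equation}\label{chain}
\begin{aligned}
\int\|\pi_V\mu\|_{L^p(V)}^p\,d\nu(V)&\lesssim M^{p-2}\int\!\!\int_V|\hat\mu(\xi)|^2\,(1+|\xi|)^{s-s_0}\,d\cH^n(\xi)\,d\nu(V)\\
&\lesssim M^{p-2}\,I_s(\mu).
\end{aligned}
\end{equation}
It remains to find $\beta$ and $M$. Let $V\in\supp\nu$, $u\in V$ and $0<r\leq1$.

\subsection{General measures}
The slab $\{x\in B(0,L):|\pi_Vx-u|\leq r\}$ is covered by $\lesssim r^{-(d-n)}$ balls of radius $r$. By \eqref{amplitude},
$$\pi_V\mu(B(u,r))\lesssim A_\alpha(\mu)\,r^{n-(d-\alpha)}.$$
So \eqref{chain} holds with $\beta=d-\alpha$ and $M\lesssim A_\alpha(\mu)$. This is part (1).

\subsection{Measures with the Fubini property}
After taking orthogonal complements, the assumption on $V$ reads $V^\perp\cap(\R^n\times\{0\})=\{0\}$. Thus the continuous function $(V,x_1)\mapsto|\pi_V(x_1,0)|$ is positive on the compact set $\supp\nu\times S^{n-1}$. Let $\kappa>0$ be its minimum. For every $x_2$, the set $\{x_1:|\pi_V(x_1,x_2)-u|\leq r\}$ has diameter at most $2r/\kappa$, so it lies in a ball of that radius. Applying \eqref{amplitude} to $\mu_1^{x_2}$ and integrating in $x_2$, we obtain
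$$\pi_V\mu(B(u,r))\leq\mu_2(\R^{d-n})\cdot\sup_{x_2\in\supp\mu_2}A_\alpha(\mu_1^{x_2})\cdot(2r/\kappa)^\alpha.$$
So \eqref{chain} holds with $\beta=n-\alpha$ and $M\lesssim\sup_{x_2\in\supp\mu_2}A_\alpha(\mu_1^{x_2})$. This is part (2), and the proof of Theorem \ref{thm-Lp} is complete.

\medskip

We end with a remark that is not needed above. For $s\geq d$ one may prefer to redefine $I_s(\mu)$ as $\int|\hat\mu(\eta)|^2|\eta|^{s-d}\,d\eta$, which can be finite. Theorem \ref{thm-Lp} remains true, and only the step after \eqref{averaged} changes. We have $\mu'=\chi\mu$ for a fixed $\chi\in C_0^\infty$, and multiplication by $\chi$ is bounded on $H^{(s-d)/2}$, so $\mu'$ may be replaced by $\mu$ in \eqref{averaged}. The region $|\eta|>1$ then contributes $\lesssim I_s(\mu)$. So does the region $|\eta|\leq1$, because $\|\hat\mu\|_{L^\infty}=\mu(\R^d)\leq2|\hat\mu(\eta)|$ whenever $|\eta|\leq\frac{1}{6L}$.

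\end{document}
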